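# Vertex couplings at the bottom of the spectrum of a squeezed Dirichlet network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin Dirichlet network can converge to a quantum graph while some of its eigenvalues, measured from the continuum threshold, run to $-\infty$. We determine all vertex couplings that can be reached without such deep eigenvalues. In dimension three and higher they are exactly the positivity preserving ones, and every other time-reversal invariant coupling costs exactly one deep eigenvalue. In the plane there is a further obstruction, and the answer is a total positivity condition on the vertex scattering matrix. The other time-reversal invariant couplings of $n$ edges cost at most $n-1$ deep eigenvalues in the plane, and some cost $\lfloor n/2\rfloor$. The approximating networks consist of tubes and rings and carry no potentials.

## 1. Introduction

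A quantum graph is defined only after a coupling has been chosen at each vertex. If $n$ edges meet there, the self-adjoint choices are
$$(U-I)\Psi+i(U+I)\Psi'=0, \tag{1.1}$$
where $U$ is an $n\times n$ unitary matrix and $\Psi,\Psi'$ collect the boundary values and the derivatives into the edges. An old question asks which of these couplings describe a free particle in a network of thin tubes.

For Neumann walls the limit is the Kirchhoff coupling [KZ, EP1]. All other couplings can be produced by adding auxiliary edges and scalar and magnetic potentials [CET, EP3]. For Dirichlet walls one first subtracts the diverging transverse energy. A junction of fixed shape then gives disconnected edges unless it has a threshold resonance, in which case it gives a scale-invariant coupling [MV, Gr]; see also [ACF, Ca, DC, Pa]. Cacciapuoti and Exner [CE] conjectured that wide classes of couplings arise if a resonant junction is slightly detuned during the squeezing. They confirmed this for a bent strip, obtaining a two-parameter family of point interactions on the line.

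Resolvent convergence, however, does not see eigenvalues that escape to $-\infty$. We call them *deep*. The model of [CE] always has one, because its effective operator $-d^2/ds^2-\gamma^2/4$, with $\gamma$ the curvature, has a negative eigenvalue which the scaling sends to $-\infty$. The same phenomenon was noticed in [EP2] for an approximation of the $\delta'_s$ coupling, and escape rates for graphs with a shrinking core are studied in [BBKR]. When deep eigenvalues are present they govern the ground state and the heat flow, so the graph does not describe the lowest energies of the network.

This leaves two questions. Which couplings describe the actual bottom of the spectrum of a Dirichlet network? How many deep eigenvalues do the others require? We answer the first in every dimension. We answer the second exactly in dimension $d\ge3$. In the plane we answer it exactly for weighted $\delta$ couplings, and within a factor of two for the worst coupling of $n$ edges.

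The obstructions come from the maximum principle and from planar topology. To show that there are no others, we pass through finite electrical networks and use the description of planar ones due to Curtis, Ingerman and Morrow [CIM] and Colin de Verdière [CdV2]. Several other ideas are borrowed. The sign argument in Proposition 3.1 is a continuum version of the alternation argument known for resistor networks; compare [CIM, Fo]. Imitating discrete operators by thin domains goes back to [CdV1], and imitating singular couplings by strong attractive interactions to [CS]. Positivity preserving graph Laplacians were studied in [KS]. The two steps of the scheme in [CE], a resonant junction followed by a small change of geometry, appear here as Lemmas 5.1 and 5.2.

We state the results in the next section. Section 3 proves the lower bounds, Section 4 solves a finite-dimensional realization problem, and Section 5 turns its solutions into domains. The last section completes the proofs.

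## 2. The network model and the results

Fix $d\ge2$ and distinct unit vectors $\mathbf e_1,\dots,\mathbf e_n\in\mathbb R^d$, numbered counterclockwise if $d=2$. Let $\omega$ be the unit ball of $\mathbb R^{d-1}$, let $\mu$ be its lowest Dirichlet eigenvalue, and let $\phi>0$ be the normalized eigenfunction. Put $\phi_\varepsilon(z)=\varepsilon^{-(d-1)/2}\phi(z/\varepsilon)$.

A *squeezing family* is a family of open sets $\Omega_\varepsilon\subset\mathbb R^d$ which, outside a closed ball of radius $r_\varepsilon\to0$ centred at the origin, coincide with the disjoint union of the tubes
$$\{s\mathbf e_j+z:\ s>0,\ z\perp\mathbf e_j,\ |z|<\varepsilon\},\qquad j=1,\dots,n .$$
Nothing is assumed inside the ball. The parts $s>r_\varepsilon$ of the tubes are the *leads*. We study
$$H_\varepsilon=-\Delta^D_{\Omega_\varepsilon}-\mu\varepsilon^{-2},$$
whose essential spectrum is $[0,\infty)$. Its quadratic form is denoted by $h_\varepsilon$.

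Let $H_U$ act as $-d^2/ds^2$ in $L^2(\mathbb R_+;\mathbb C^n)$ with the condition (1.1). Let $J_\varepsilon\psi$ equal $\psi_j(s)\phi_\varepsilon(z)$ in the $j$-th lead and zero elsewhere. The family *converges to* $H_U$ if
$$\big\|(H_\varepsilon-i)^{-1}-J_\varepsilon(H_U-i)^{-1}J_\varepsilon^*\big\|\to0 . \tag{2.1}$$
Since $\|(I-J_\varepsilon^*J_\varepsilon)(H_U\pm i)^{-1}\|\to0$, the Stone–Weierstrass theorem then gives
$$\|F(H_\varepsilon)-J_\varepsilon F(H_U)J_\varepsilon^*\|\to0\qquad\text{for all }F\in C_0(\mathbb R). \tag{2.2}$$
In particular, negative eigenvalues in bounded intervals converge together with their spectral projections, and the resolvents converge at every point of the resolvent set of $H_U$.

The *index* of a convergent family is the upper limit, as $\varepsilon\to0$, of the number of eigenvalues of $H_\varepsilon$ below $-C$, counted with multiplicity. Here $-C<\inf\sigma(H_U)$, and by (2.2) the choice of $C$ does not matter. Our object is
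$$\nu_d(U):=\text{the smallest index of a squeezing family converging to }H_U .$$
Index zero means that $H_\varepsilon$ is bounded below uniformly for small $\varepsilon$. In that case $e^{-tH_\varepsilon}$ converges in the sense of (2.2) for every $t>0$. Otherwise its norm is unbounded.

Both $H_\varepsilon$ and $J_\varepsilon$ commute with complex conjugation, which turns $H_U$ into $H_{U^T}$. Hence only *real* couplings, those with $U=U^T$, can be limits.

We recall the standard description of $H_U$. Let $P$ be the orthogonal projection onto $\mathcal L=\ker(U+I)^\perp$. There is a Hermitian operator $M$ on $\mathcal L$ such that (1.1) reads $\Psi\in\mathcal L$, $P\Psi'=M\Psi$. The form of $H_U$ is $\|\psi'\|^2+\langle\Psi,M\Psi\rangle$. If $\mathcal L=\mathbb C^n$ and $M=A$, we write $H_A$ for the operator. For $\kappa>\|M\|$ put
$$S(\kappa)=2\kappa(M+\kappa)^{-1}P-I . \tag{2.3}$$
This is the scattering matrix at imaginary momentum: $xe^{\kappa s}+S(\kappa)xe^{-\kappa s}$ satisfies (1.1) for every $x\in\mathbb C^n$. It is real and symmetric for real couplings. The kernel of $(H_U+\kappa^2)^{-1}$ is
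$$\frac1{2\kappa}\Big(e^{-\kappa|s-s'|}I+e^{-\kappa(s+s')}S(\kappa)\Big). \tag{2.4}$$
Since $S_{jj}\ge-1$, the semigroup $e^{-tH_U}$ preserves positivity if and only if the off-diagonal entries of $S(\kappa)$ are nonnegative for all large $\kappa$.

A *circular pair* of order $k$ consists of distinct indices such that $p_1,\dots,p_k,q_k,\dots,q_1$ are in cyclic order. The corresponding *circular minor* of an $n\times n$ matrix $B$ is $\det(B_{q_ip_j})_{i,j=1}^k$. The circular minors of order one are the off-diagonal entries. For a symmetric $4\times4$ matrix those of order two are $B_{14}B_{23}-B_{13}B_{24}$ and $B_{12}B_{34}-B_{13}B_{24}$. No circular minor involves a diagonal entry.

**Theorem 2.1.** *Let $U$ be a real coupling.*

*(i) Let $d\ge3$. Then $\nu_d(U)=0$ if $e^{-tH_U}$ preserves positivity, and $\nu_d(U)=1$ otherwise.*

*(ii) Let $d=2$. Then $\nu_2(U)=0$ if and only if all circular minors of $S(\kappa)$ are nonnegative for all large $\kappa$.*

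A *weighted $\delta$ coupling* is one with $\mathcal L=\mathbb Cw$, where $w\in\mathbb R^n$ has no zero entry and $M$ is any real number. For $w=(1,\dots,1)$ this is the usual $\delta$ coupling.

**Theorem 2.2.** *Let $d=2$.*

*(i) Every real coupling satisfies $\nu_2(U)\le n-1$.*

*(ii) If the cyclic sequence $w_1,\dots,w_n$ has $2k$ sign changes, then every weighted $\delta$ coupling with weights $w$ has $\nu_2(U)=k$.*

*In particular, the maximum of $\nu_2$ over real couplings lies between $\lfloor n/2\rfloor$ and $n-1$.*

Let us illustrate these statements.

(a) The point interactions of [CE] have $\mathcal L$ spanned by $(c_1-c_2,\,c_1+c_2)$. They need no deep eigenvalue if $|c_1|\ge|c_2|$, and exactly one otherwise.

(b) The $\delta$ and Kirchhoff couplings have $\nu_d=0$ for all $n$ and $d$. The $\delta'_s$ coupling, $M_{ij}=1/\beta$ with $n\ge2$, has $\nu_d=0$ for $\beta<0$ and $\nu_d=1$ for $\beta>0$. The latter holds also in the plane, because the single interior variable used in Proposition 4.2(a) then forms a planar star.

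(c) Two lines crossing without interaction have $S_{13}=S_{24}=1$ and $S_{12}=S_{34}=0$. This coupling has $\nu_3=0$, but it cannot describe the bottom of the spectrum of a planar network.

(d) For a real symmetric $A$, the operator $H_A$ has $\nu_2=0$ if and only if all circular minors of $-A$ are nonnegative. Necessity follows by letting $\kappa\to\infty$ in $\kappa S(\kappa)$, and sufficiency from Propositions 4.2(b) and 6.1. These matrices form a set with nonempty interior, as the proof of Proposition 4.2(c) shows. Thus all $n(n+1)/2$ parameters are available at the bottom of the spectrum.

We do not know the exact maximum of $\nu_2$ for $n\ge4$. The question appears to be related to multiplicity bounds for eigenvalues of planar domains, for which see [CLZ]. Our construction gives no rate of convergence.

## 3. Obstructions from nodal domains

We use two elementary facts. First, let $u$ be a real solution of $(H_\varepsilon+\kappa^2)u=0$, $\kappa>0$, for large $s$ in the $j$-th lead. Suppose that
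$$u=(x_je^{\kappa s}+y_je^{-\kappa s})\phi_\varepsilon+u^\perp, \tag{3.1}$$
with $u^\perp$ square integrable and orthogonal to $\phi_\varepsilon$ on each cross section. Then $u^\perp$ decays faster than $e^{-\kappa s}$. By boundary regularity and the Hopf lemma, $u^\perp/\phi_\varepsilon=o(e^{-\kappa s})$ uniformly in $z$. So on the whole *end* of the lead, meaning all sufficiently large $s$, the function $u$ has the sign of $x_j$, or that of $y_j$ if $x_j=0\ne y_j$.

Second, if $u\in H^1_0(\Omega_\varepsilon)$ is real and continuous and $D$ is one of its nodal domains, then $u1_D\in H^1_0(\Omega_\varepsilon)$.

**Proposition 3.1.** *Suppose that a family of index zero converges to $H_U$. Then for all large $\kappa$ the off-diagonal entries of $S(\kappa)$ are nonnegative. If $d=2$, so are all its circular minors.*

*Proof.* Fix $\kappa>\|M\|$ so large that $H_\varepsilon+\kappa^2\ge1$ for small $\varepsilon$. Let $\chi$ be smooth, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. For $x\in\mathbb R^n$ put
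$$u=J_\varepsilon(x\chi e^{\kappa s})+(H_\varepsilon+\kappa^2)^{-1}J_\varepsilon\big(x(\chi''+2\kappa\chi')e^{\kappa s}\big),$$
where the first term is defined by the same formula as $J_\varepsilon$ on $L^2$. This function solves the homogeneous equation in $\Omega_\varepsilon$ with the Dirichlet condition. It has the form (3.1) with $y=S_\varepsilon x$ for a real matrix $S_\varepsilon$. The same construction on the graph gives $xe^{\kappa s}+S(\kappa)xe^{-\kappa s}$, so resolvent convergence implies $S_\varepsilon\to S(\kappa)$. It therefore suffices to prove the assertions for $S_\varepsilon$.

Suppose that $x_q=0\ne y_q$, and let $D$ be the nodal domain containing the end of lead $q$. We claim that

$(*)$ $D$ contains the end of some lead $p$ with $x_py_q>0$.

If not, $D$ is bounded in every lead in which $u$ grows. Then $u1_D\in H^1_0(\Omega_\varepsilon)$. Testing the equation with this function gives $h_\varepsilon[u1_D]+\kappa^2\|u1_D\|^2=0$, which contradicts the choice of $\kappa$.

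Taking for $x$ a basis vector, we see from $(*)$ that the off-diagonal entries of $S_\varepsilon$ are nonnegative.

Now let $d=2$. We use induction on the order $k$ of a circular pair. Put $B=((S_\varepsilon)_{q_ip_j})$ and assume $\det B\ne0$. Let $x$ be supported on $\{p_1,\dots,p_k\}$ and such that $(-1)^iy_{q_i}>0$ for all $i$.

By $(*)$, for each $i$ there is a curve on which $(-1)^iu>0$ joining the end of lead $q_i$ to the end of a lead $p_{\pi(i)}$, and $(-1)^ix_{p_{\pi(i)}}>0$. Consecutive curves are disjoint and end in different leads. The Jordan curve theorem gives $\pi(i)<\pi(i+1)$, so $\pi$ is the identity.

Thus $B^{-1}$ maps the open orthant with alternating signs into itself. Hence the numbers $(-1)^{i+j}(B^{-1})_{ij}$ are nonnegative, and they do not all vanish. By Cramer's rule each of them is a circular minor of order $k-1$ divided by $\det B$. These minors are nonnegative by induction, so $\det B>0$. ∎

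**Proposition 3.2.** *Let $d=2$. A family converging to a weighted $\delta$ coupling whose weights have $2k$ cyclic sign changes has index at least $k$.*

*Proof.* Assume that $k\ge1$ and that the index $m$ is finite. Add the same potential $W=-W_01_{\{1<s<2\}}$ to all the leads and to all the edges. This bounded perturbation commutes with $J_\varepsilon$ and affects neither the convergence nor the index.

The operator $H_U+W$ is the orthogonal sum of a Robin operator on the half-line, acting on functions $wf(s)$, and $n-1$ Dirichlet operators. For large $W_0$ its ground state is therefore negative and simple, of the form $wf(s)$ with $f>0$.

For small $\varepsilon$ the operator $H_\varepsilon+W$ has a simple eigenvalue near this one, with at most $m$ eigenvalues below it. A suitably normalized real eigenfunction $u$ is close to $J_\varepsilon(wf)$. By (3.1) it has the sign of $w_j$ at the end of lead $j$. The restrictions of $u$ to its nodal domains span a space on which the Rayleigh quotient equals the eigenvalue. By the minimax principle there are at most $m+1$ nodal domains.

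Choose $2k$ leads with alternating signs, and group them by the nodal domain containing their ends. This gives a noncrossing partition of $2k$ cyclically ordered points in which each block has a single sign. Such a partition has at least $k+1$ blocks. This is clear for $k=1$. For $k>1$, some block consists of consecutive points and hence is a single point. Delete it, and merge its two neighbours together with their blocks. The result is a partition of the same kind of $2k-2$ points with fewer blocks, and induction applies. Hence $k+1\le m+1$. ∎

Both proofs remain valid if bounded real potentials, depending arbitrarily on $\varepsilon$, are placed in the junction. Such potentials therefore cannot lower the number of deep eigenvalues.

## 4. Finite schemes with a prescribed response

A *scheme* is a real quadratic form $Z$ in $n$ terminal variables $x_1,\dots,x_n$ and finitely many interior variables, with two properties:

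- all its off-diagonal coefficients are nonpositive;
- its interior block $Z^\circ$ is invertible.

Its diagonal coefficients are arbitrary. Its *graph* joins two variables when their coefficient is nonzero. The scheme is *planar* if this graph can be drawn in a disc with the terminals on the boundary, in cyclic order.

The *response* of $Z$ is the matrix $A$ for which $\langle x,Ax\rangle$ is the stationary value of $Z$ in the interior variables. The *index* of $Z$ is the number of negative eigenvalues of $Z^\circ$. Interior variables may be eliminated in successive invertible blocks, and the indices of the blocks add. Adding a diagonal matrix to the response, or multiplying it by a positive number, changes neither the graph nor the index.

A *resistor network* is a scheme $\sum_ec_e(y_v-y_{v'})^2$, summed over the edges $e=vv'$, with $c_e>0$ and with every vertex connected to a terminal. Its index is zero. We need the following result.

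**Proposition 4.1** ([CIM]; see also [CdV2]). *A real symmetric matrix $L$ with zero row sums is the response of a planar resistor network if and only if all circular minors of $-L$ are nonnegative. For such a network, a circular minor of $-L$ is positive if the terminals $p_i$ can be joined to the terminals $q_i$ by disjoint paths whose inner vertices are interior.*

A mixed term of the forbidden sign can be created at the cost of one unit of index. Indeed,
$$2ab\ \text{ is the stationary value in }\xi,\xi'\text{ of }\ -2a\xi-2\xi\xi'-2\xi'b, \tag{4.1}$$
and the block in $\xi,\xi'$ has one negative eigenvalue. The point of part (c) below is that $n-1$ such terms suffice, although $A$ has $n(n-1)/2$ off-diagonal entries.

**Proposition 4.2.** *Let $A$ be a real symmetric $n\times n$ matrix.*

*(a) It is the response of a scheme of index at most $1$. Index $0$ is possible if its off-diagonal entries are nonpositive.*

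*(b) If all circular minors of $-A$ are nonnegative, it is the response of a planar scheme of index $0$.*

*(c) It is always the response of a planar scheme of index at most $n-1$.*

*(d) If $A$ differs from $-cww^T$ by a diagonal matrix, where $c>0$ and $w$ has no zero entry and $2k$ cyclic sign changes, it is the response of a planar scheme of index $k$.*

*Proof.* (a) If the off-diagonal entries are nonpositive, no interior variable is needed. In general, the form $\langle x,Ax\rangle-c(\sum x_j)^2$ has negative off-diagonal coefficients for large $c$. The missing term $c(\sum x_j)^2$ is the stationary value of $-\xi^2/c-2\xi\sum x_j$.

(b) Change the diagonal so that the row sums vanish, and apply Proposition 4.1.

(d) Replacing $w$ by $-w$ if necessary, assume that some $w_j$ is positive. The form $-c\langle w,x\rangle^2$ is the minimum of $y^2/c-2y\langle w,x\rangle$. Each of the $k$ maximal cyclic intervals on which $w$ is negative contributes a term $2ya$, where $a=\sum|w_j|x_j$ is summed over the interval. Replace this term using (4.1). The resulting graph is a planar tree, and the index is $k$.

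(c) We may assume that $n\ge2$ and, by scaling, that $A$ is as small as we like.

*Step 1: reduction to the negative of a resistor network.* Consider two operations on a planar scheme with response $B$.

- $E_i$ adds the term $(x_i-x_{i+1})^2$, with indices taken modulo $n$.
- $F_i$ turns the $i$-th terminal into an interior variable $y$ and adds $(x_i-y)^2$ with a new terminal $x_i$. It is allowed when $1+B_{ii}>0$.

Both preserve planarity and the index. We use the same letters for the induced maps on responses. They can be reversed up to a sign:
$$B'=E_i(B)\ \Rightarrow\ -B=E_i(-B'),\qquad B'=F_i(B)\ \Rightarrow\ -B=F_i(-B'). \tag{4.2}$$
The first implication is obvious. For the second, $F_i$ acts on the pairs $(x,Bx)$ by replacing $x_i$ with $x_i+(Bx)_i$ and leaving all other components unchanged. Applying this rule to $(x',-B'x')$ restores $(x,-Bx)$. The reversed step is allowed because $1-B'_{ii}=(1+B_{ii})^{-1}>0$.

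Let $T=(F_1\cdots F_nE_1\cdots E_n)^n$. Then $T(0)$ is the response of a resistor network made of $n$ concentric rings and $n$ spokes, with the terminals at the outer ends of the spokes.

Every circular pair of order $k$ is joined by disjoint paths in this network. From $p_i$, follow the spoke to the ring numbered $k+1-i$ from the outside, go along that ring in the cyclic direction, and return along the spoke of $q_i$. By Proposition 4.1, all circular minors of $-T(0)$ are strictly positive.

For small $A$ the matrix $T(-A)$ is therefore defined and has the same property. Thus $T(-A)=L+D$, where $D$ is diagonal and $L$ is the response of a planar resistor network. This network is connected, since no off-diagonal entry of $L$ vanishes. By (4.2), applying the same operations in reverse order to $-L-D$ produces $A$. It remains to realize $-L$.

*Step 2: planar duality.* Draw the network of $L$ in the disc, with its edges in the interior, and attach a variable to each face. Let $y_i$ belong to the face adjacent to the boundary arc between terminals $i$ and $i+1$. These $n$ faces are distinct because the network is connected. Fix $y_n=y_0=0$ and put
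$$Q(y)=\sum_ec_e^{-1}(y_{f}-y_{f'})^2,$$
where $f,f'$ are the faces on the two sides of $e$. This form is positive definite.

Flows on the edges that are divergence free at the interior vertices are exactly the differences of such face variables. The current entering at terminal $i$ is $y_i-y_{i-1}$. Thomson's principle therefore reads
$$\langle x,Lx\rangle=\max_y\Big\{2\sum_{i=1}^nx_i(y_i-y_{i-1})-Q(y)\Big\}.$$
Equivalently,
$$-\langle x,Lx\rangle=\min_y\Big\{Q(y)-2\sum_{i=1}^{n-1}x_iy_i+2\sum_{i=1}^{n-1}x_{i+1}y_i\Big\}.$$
The graph of the form in braces is planar: it is the dual network, with $y_i$ joined to the two terminals next to it. Only the last $n-1$ terms have the forbidden sign. Replacing each of them by (4.1) subdivides the corresponding edge and gives a planar scheme of index $n-1$. ∎

## 5. The limit of networks with ring junctions

We first construct a junction that has a threshold resonance and no bound state. Take a nonempty finite set of distinct directions $e$, and tubes $T_e$ of radius one around the corresponding rays from the origin. Choose $R$ so large that two conditions hold: the tubes are disjoint outside $B_{R-1}$, and the shell $1<|x|<R$ contains a ball whose lowest Dirichlet eigenvalue is less than $\mu$. Put
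$$Y_0=B_R\cup\bigcup_eT_e,\qquad Y_t=Y_0\setminus\overline{B_t}\quad(1\le t\le R).$$
The *core* $K$ is $Y_0$ without the half-tubes $s\ge R$. On these half-tubes we write $u=u_e(s)\phi+u^\perp$, with $u^\perp$ orthogonal to $\phi$.

Let $X$ be the space of locally $H^1$ functions that satisfy the Dirichlet condition on $\partial Y_0$ and for which each $u_e$ is constant and $u^\perp\in H^1$. Its norm is given by $\|u\|_X^2=\|u\|^2_{H^1(K)}+\|u^\perp\|^2_{H^1}$. Let $X_t$ consist of the elements of $X$ that vanish a.e. in $B_t$, and define
$$q[u]=\int_K(|\nabla u|^2-\mu|u|^2)+\sum_e\int_{T_e\cap\{s>R\}}(|\nabla u^\perp|^2-\mu|u^\perp|^2).$$
Since $\mu$ is a simple eigenvalue, $q[u]+(\mu+1)\|u\|^2_{L^2(K)}$ is equivalent to $\|u\|_X^2$.

For a function $u$ whose coefficients $u_e$ are not constant, let $\tilde u$ be obtained by freezing them at $s=R$. Integrating first over the cross sections, where the integrals are nonnegative, we get
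$$\int(|\nabla u|^2-\mu|u|^2)=q[\tilde u]+\sum_e\int_R^\infty|u_e'|^2ds \tag{5.1}$$
whenever the left side is finite.

**Lemma 5.1.** *For some $t\in(1,R)$ there is a function $\Phi\in X_t$, positive in $Y_t$, which solves $-\Delta\Phi=\mu\Phi$ in $Y_t$ with the Dirichlet condition. The constants $\alpha_e=\Phi_e$ are positive and $\Phi^\perp$ decays exponentially. Moreover, $q(\Phi,\cdot)=0$ on $X_t$, and for some $c>0$*
$$q[u]\ge c\min_{y\in\mathbb C}\|u-y\Phi\|_X^2,\qquad u\in X_t. \tag{5.2}$$

*Proof.* Let $\sigma(t)$ be the minimum of $q[u]$ over $u\in X_t$ with $\|u\|_{L^2(K)}=1$. It is attained by Rellich's theorem and is nondecreasing in $t$.

By the choice of $R$ we have $\sigma(1)<0$. Functions in $X_R$ are supported in the disjoint tubes and vanish at their caps. For them $q[u]\ge\int|\partial_su|^2$, and the Poincaré inequality gives $\sigma(R)>0$.

Weak compactness shows that $\sigma$ is left continuous. If $u\in X_t$ with $t<R$, then
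$$\int_{t<|x|<t+\eta}|u|^2\le C\eta^2\int_{t<|x|<t+\eta}|\nabla u|^2 .$$
Radial cut-offs therefore show that $\bigcup_{t'>t}X_{t'}$ is dense in $X_t$. This gives right continuity, and also identifies $X_t$ as the Dirichlet space of $Y_t$. Hence $\sigma(t)=0$ for some $t\in(1,R)$.

Let $\Phi$ be a real minimizer for this $t$. Then $q(\Phi,\cdot)=0$ on $X_t$, and by polarizing (5.1) we see that $\Phi$ solves the equation in $Y_t$. The left side of (5.1) vanishes for $\Phi$, hence also for $|\Phi|$. Both terms on the right are nonnegative, so $|\Phi|$ belongs to $X_t$ and is a minimizer too.

Since $Y_t$ is connected, the strong maximum principle gives $|\Phi|>0$. Every real minimizer thus has a fixed sign, and the kernel of $q$ is one-dimensional. Compactness of the restriction $X_t\to L^2(K)$ now yields (5.2). The decay of $\Phi^\perp$ follows by separation of variables. ∎

Let $G\subset\mathbb R^d$ be an embedded graph with finitely many straight edges, some of which are rays. At each vertex $v$ apply Lemma 5.1 to the directions of the edges at $v$. This gives a ring junction $Y_v$, a function $\Phi_v$ and weights $\alpha_{v,e}>0$.

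Let $V$ be real, smooth and compactly supported in the interiors of the finite edges. Define $H_G$ by the form
$$h_G[\psi]=\sum_e\int(|\psi_e'|^2+V|\psi_e|^2)\,ds$$
on the edgewise $H^1$ functions such that $\psi_e(v)=\alpha_{v,e}y_v$ for some numbers $y_v$.

We build a domain $\Omega_\varepsilon^G$ by placing the core of $v+\varepsilon Y_v$ at each vertex and running along each edge a tube of radius $\varepsilon\rho(s)$, where
$$\rho=1-\frac{\varepsilon^2V}{2\mu}.$$
Let $H_\varepsilon$ be its Dirichlet Laplacian minus $\mu\varepsilon^{-2}$. Let $I_\varepsilon\psi$ equal $\psi$ times the normalized transverse ground state in the tubes, and zero in the cores.

**Lemma 5.2.** *The operators $H_\varepsilon$ are bounded below uniformly for small $\varepsilon$, and for large $\lambda$*
$$\|(H_\varepsilon+\lambda)^{-1}-I_\varepsilon(H_G+\lambda)^{-1}I_\varepsilon^*\|\to0 .$$

*Proof.* Let $\psi=I_\varepsilon^*u$, extended by constants to the short pieces of the edges inside the cores. In a tube write $u=(\varepsilon\rho)^{-(d-1)/2}g(s,z/\varepsilon\rho)$. The tube contributes to $h_\varepsilon[u]$ the amount
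$$\int\Big(\big\|\partial_sg-\tfrac{\rho'}{\rho}\Lambda g\big\|^2+\frac{\|\nabla_zg\|^2-\mu\|g\|^2}{\varepsilon^2\rho^2}+(V+O(\varepsilon^2))\|g\|^2\Big)ds . \tag{5.3}$$
Here the norms are those of $L^2(\omega)$, $\Lambda=z\cdot\nabla_z+(d-1)/2$, and $\rho'/\rho=O(\varep^{}{}^2)$ is of order $\varepsilon^2$. For $u$ supported in a tube, $h_\varepsilon[u]+C\|u\|^2$ therefore controls
$$\int\big(\|\partial_sg\|^2+\varepsilon^{-2}\|g^\perp\|^2_{H^1(\omega)}\big)ds .$$

If $u$ is supported near a vertex $v$, where $V=0$, put $u_v(x)=\varepsilon^{(d-1)/2}u(v+\varepsilon x)$. By (5.1),
$$h_\varepsilon[u]=\sum_e\int|\psi_e'|^2ds+\varepsilon^{-1}q[\tilde u_v]. \tag{5.4}$$

Apply the IMS localization formula with a fixed partition of unity depending only on $s$. Together with (5.2)–(5.4) it gives the uniform lower bound. It also shows that if $h_\varepsilon[u]$ and $\|u\|$ stay bounded, then $\psi$ is bounded in $H^1$ on the edges and, for some bounded numbers $y_v$,
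$$\psi_e(v)=\alpha_{v,e}y_v+O(\sqrt\varepsilon),\qquad \|u-I_\varepsilon\psi\|=O(\sqrt\varepsilon). \tag{5.5}$$

Now let $f_\varepsilon$ be any bounded sequence in $L^2(\Omega^G_\varepsilon)$. Put
$$u_\varepsilon=(H_\varepsilon+\lambda)^{-1}f_\varepsilon,\qquad \zeta_\varepsilon=(H_G+\lambda)^{-1}I_\varepsilon^*f_\varepsilon .$$
We must show that $\|u_\varepsilon-I_\varepsilon\zeta_\varepsilon\|\to0$. After passing to a subsequence, $I_\varepsilon^*f_\varepsilon\rightharpoonup f$ in $L^2$, and the functions $\psi_\varepsilon$ associated with $u_\varepsilon$ converge weakly in $H^1$ to some $\psi$. By (5.5), $\psi$ lies in the domain of $h_G$.

Take $\eta$ in this domain, compactly supported and edgewise constant near the vertices. Such functions are dense. Let $\eta_\varepsilon$ equal $I_\varepsilon\eta$ away from the vertices and the rescaled function $y_v(\eta)\Phi_v$ near $v$, with $\Phi_v^\perp$ cut off at a fixed distance from $v$. Then $\|\eta_\varepsilon-I_\varepsilon\eta\|\to0$.

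The cut-off errors are exponentially small, and $q(\Phi_v,\cdot)=0$. So the polarized forms of (5.3) and (5.4) give
$$h_\varepsilon(\eta_\varepsilon,u_\varepsilon)=\sum_e\int(\bar\eta_e'\psi_{\varepsilon,e}'+V\bar\eta_e\psi_{\varepsilon,e})\,ds+o(1).$$
Testing the equation for $u_\varepsilon$ with $\eta_\varepsilon$, we conclude that $\psi=(H_G+\lambda)^{-1}f$. This is also the weak $H^1$ limit of $\zeta_\varepsilon$.

Hence $\psi_\varepsilon-\zeta_\varepsilon\to0$ locally uniformly. On each ray, outside the core, this difference is a multiple of $e^{-\sqrt\lambda s}$. It therefore tends to zero in $L^2$, and (5.5) completes the proof. ∎

As in (2.2), the convergence extends to all functions in $C_0(\mathbb R)$. Because of the uniform lower bound, the number of eigenvalues below any negative point of the resolvent set of $H_G$ is the same for $H_\varepsilon$ and $H_G$ when $\varepsilon$ is small.

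The weights $\alpha_{v,e}$ are not under our control. The next lemma shows that the potential $V$ can compensate for them.

**Lemma 5.3.** *Let $A$ be the response of a scheme of index $m$, planar if $d=2$. For small $\delta$ there are a graph $G_\delta$ and a potential as above, where $G_\delta$ consists of the rays $\{s\mathbf e_j:s\ge\delta\}$ and a finite part in $\overline{B_\delta}$, with the following properties.*

*(i) The operator $H_{G_\delta}$ has at most $m$ eigenvalues below $\inf\sigma(H_A)$.*

*(ii) With the rays identified with $\mathbb R_+$ by translation,*
$$\|(H_{G_\delta}-i)^{-1}-(H_A-i)^{-1}\oplus0\|=O(\sqrt\delta).$$

*Proof.* Draw the graph of the scheme $Z$ in the unit ball, with polygonal edges and with the terminals at the points $\mathbf e_j$. This is always possible for $d\ge3$, and is possible by planarity for $d=2$.

Make each corner a vertex, using the fact that $c(a-b)^2$ is the minimum of $2c(a-y)^2+2c(y-b)^2$. Attach a pendant term $(a-y)^2$ to each isolated vertex $a$. Neither change affects the response or the index. Add the rays and scale by $\delta$. The weights $\alpha_{v,e}$ do not depend on $\delta$. At each terminal we normalize $\Phi_v$ so that the weight of the ray is one.

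Consider a finite edge $[0,\ell]$, so that $\ell=O(\delta)$, and fix $a,b\in\mathbb R$ and $c>0$. For small $\delta$ there is a smooth function $0<f\le2$, affine near both endpoints, with
$$f(0)=f(\ell)=1,\qquad f'(0)=-a,\qquad f'(\ell)=b,\qquad\int_0^\ell f^{-2}ds=c^{-1}.$$
The last condition is met by making $f$ small in the middle of the edge.

Put $V=f''/f$. Write $\psi/f=g_0+g_1$, where $f^2g_0'$ is constant and $g_1$ vanishes at both endpoints. Integration by parts gives
$$\int_0^\ell(|\psi'|^2+V|\psi|^2)=c|\psi(0)-\psi(\ell)|^2+a|\psi(0)|^2+b|\psi(\ell)|^2+\|fg_1'\|^2 .$$
Moreover $\sup|g_1|\le c^{-1/2}\|fg_1'\|$ and $g_0$ lies between its endpoint values, so
$$\int_0^\ell|\psi|^2\le C\delta\big(|\psi(0)|^2+|\psi(\ell)|^2+\|fg_1'\|^2\big). \tag{5.6}$$

For the edge $e=vv'$ choose $c=-Z_{vv'}/(\alpha_{v,e}\alpha_{v',e})$. Then choose the numbers $a,b$ on all the edges so as to match the diagonal of $Z$. The form of $H_{G_\delta}$ becomes
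$$\|\psi'\|^2_{\rm rays}+Z[y]+N,\qquad N=\sum_e\|fg_1'\|^2,$$
where the terminal values of $y$ are the boundary values $\Psi$ on the rays. Completing the square in the interior variables $y^\circ$ turns this into
$$\|\psi'\|^2_{\rm rays}+\langle\Psi,A\Psi\rangle+Z^\circ[y^\circ-y^\circ_*(\Psi)]+N, \tag{5.7}$$
with $y^\circ_*$ linear in $\Psi$. The last two terms are nonnegative on a subspace of codimension $m$. Since $\inf\sigma(H_A)\le0$, this proves (i).

Give the form domain the norm whose square is $\|\psi\|^2_{H^1({\rm rays})}+|y^\circ|^2+N$. The form (5.7) minus $i\|\psi\|^2_{\rm rays}$ is invertible uniformly in $\delta$, because $H_A-i$ and $Z^\circ$ are invertible. By (5.6), restriction to $L^2$ of the finite edges has norm $O(\sqrt\delta)$. A Neumann series now gives (ii). ∎

## 6. Proof of Theorems 2.1 and 2.2

We first combine the two lemmas just proved.

**Proposition 6.1.** *Let $A_l$ be responses of schemes of index at most $m$, planar if $d=2$. Suppose that the operators $H_{A_l}$ have a common lower bound and converge to $H_U$ in the norm resolvent sense. Then $\nu_d(U)\le m$.*

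*Proof.* Let $-C$ be a common lower bound. By Lemma 5.3, choose $\delta_l\to0$ and graphs $G_l$ such that $H_{G_l}$ has at most $m$ eigenvalues below $-C$, and its resolvent at $i$ is within $1/l$ of $(H_{A_l}-i)^{-1}\oplus0$.

By Lemma 5.2 and the remark following it, choose $\varepsilon_l\downarrow0$ so that for $\varepsilon\le\varepsilon_l$ the following hold:

- the domain $\Omega_\varepsilon^{G_l}$ coincides with the $n$ disjoint tubes outside $\overline{B_{2\delta_l}}$;
- the resolvent of $H_\varepsilon$ at $i$ is within $1/l$ of $I_\varepsilon(H_{G_l}-i)^{-1}I_\varepsilon^*$;
- $H_\varepsilon$ has at most $m$ eigenvalues below $-C-1$.

For $\varepsilon_{l+1}<\varepsilon\le\varepsilon_l$ take $\Omega_\varepsilon=\Omega_\varepsilon^{G_l}$ and $r_\varepsilon=2\delta_l$. The operators $(H_U\pm i)^{-1}$ map $L^2$ into $H^1$. Hence the translation by $\delta_l$ and the truncation at $r_\varepsilon$ change the resolvent by $o(1)$ in norm. This proves (2.1), and the index of the family is at most $m$. ∎

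Now let $U$ be any real coupling. For large $\kappa$ define the real symmetric matrix
$$A_\kappa=\frac\kappa2\big(I-S(\kappa)\big).$$
By (2.3) it equals $\kappa M(\kappa+M)^{-1}$ on $\mathcal L$ and $\kappa$ on $\mathcal L^\perp$. Thus $A_\kappa\ge-2\|M\|$ for $\kappa>2\|M\|$, and the operators $H_{A_\kappa}$ have a common lower bound.

For fixed $\kappa_0>2\|M\|$ we have $(A_\kappa+\kappa_0)^{-1}\to(M+\kappa_0)^{-1}P$ as $\kappa\to\infty$. By (2.3) and (2.4), $H_{A_\kappa}\to H_U$ in the norm resolvent sense. So Proposition 6.1 applies to any schemes with responses $A_\kappa$, $\kappa\to\infty$. Note also that the off-diagonal entries of $-A_\kappa$ are those of $S(\kappa)$ multiplied by $\kappa/2$.

*Proof of Theorem 2.1.* Let $d\ge3$. Proposition 4.2(a) gives $\nu_d(U)\le1$ for every real $U$, and $\nu_d(U)=0$ if the off-diagonal entries of $S(\kappa)$ are nonnegative for large $\kappa$. By Proposition 3.1 this condition is also necessary for $\nu_d(U)=0$. We saw in Section 2 that it is equivalent to positivity of the semigroup. This proves (i).

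For $d=2$, the condition in (ii) is sufficient by Proposition 4.2(b) and necessary by Proposition 3.1. ∎

*Proof of Theorem 2.2.* Part (i) follows from Proposition 4.2(c). For a weighted $\delta$ coupling,
$$A_\kappa=\kappa I-\frac{\kappa^2}{(\kappa+M)|w|^2}\,ww^T .$$
Proposition 4.2(d) gives $\nu_2(U)\le k$, and Proposition 3.2 gives the opposite inequality. The weights $w_j=(-1)^j$ have $k=\lfloor n/2\rfloor$, which proves the last assertion. ∎

## References

[ACF] S. Albeverio, C. Cacciapuoti, D. Finco, Coupling in the singular limit of thin quantum waveguides, *J. Math. Phys.* 48 (2007), 032103.

[BBKR] G. Berkolaiko, D. Borisov, M. King, J. Royer, Two escape rates for negative eigenvalues of quantum graphs with a shrinking core, arXiv:2608.08946.

[Ca] C. Cacciapuoti, Graph-like asymptotics for the Dirichlet Laplacian in connected tubular domains, arXiv:1102.3767.

[CdV1] Y. Colin de Verdière, Construction de laplaciens dont une partie finie du spectre est donnée, *Ann. Sci. École Norm. Sup.* 20 (1987), 599–615.

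[CdV2] Y. Colin de Verdière, Réseaux électriques planaires I, *Comment. Math. Helv.* 69 (1994), 351–374.

[CE] C. Cacciapuoti, P. Exner, Nontrivial edge coupling from a Dirichlet network squeezing: the case of a bent waveguide, *J. Phys. A* 40 (2007), F511–F523; arXiv:0704.2912.

[CET] T. Cheon, P. Exner, O. Turek, Approximation of a general singular vertex coupling in quantum graphs, *Ann. Phys.* 325 (2010), 548–578.

[CIM] E. B. Curtis, D. Ingerman, J. A. Morrow, Circular planar graphs and resistor networks, *Linear Algebra Appl.* 283 (1998), 115–150.

[CLZ] Z. Chen, C.-G. Long, S. Zhang, Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains, arXiv:2611.39408.

[CS] T. Cheon, T. Shigehara, Realizing discontinuous wave functions with renormalized short-range potentials, *Phys. Lett. A* 243 (1998), 111–116.

[DC] G. Dell'Antonio, E. Costa, Effective Schrödinger dynamics on ε-thin Dirichlet waveguides via quantum graphs I: star-shaped graphs, arXiv:1004.4750.

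[EP1] P. Exner, O. Post, Convergence of spectra of graph-like thin manifolds, *J. Geom. Phys.* 54 (2005), 77–115.

[EP2] P. Exner, O. Post, Approximation of quantum graph vertex couplings by scaled Schrödinger operators on thin branched manifolds, *J. Phys. A* 42 (2009), 415305.

[EP3] P. Exner, O. Post, A general approximation of quantum graph vertex couplings by scaled Schrödinger operators on thin branched manifolds, *Comm. Math. Phys.* 322 (2013), 207–227.

[Fo] S. Fomin, Loop-erased walks and total positivity, *Trans. Amer. Math. Soc.* 353 (2001), 3563–3583.

[Gr] D. Grieser, Spectra of graph neighborhoods and scattering, *Proc. London Math. Soc.* 97 (2008), 718–752.

[KS] V. Kostrykin, R. Schrader, Laplacians on metric graphs: eigenvalues, resolvents and semigroups, *Contemp. Math.* 415 (2006), 201–225.

[KZ] P. Kuchment, H. Zeng, Convergence of spectra of mesoscopic systems collapsing onto a graph, *J. Math. Anal. Appl.* 258 (2001), 671–700.

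[MV] S. Molchanov, B. Vainberg, Scattering solutions in networks of thin fibers: small diameter asymptotics, *Comm. Math. Phys.* 273 (2007), 533–559.

[Pa] K. Pankrashkin, Eigenvalue inequalities and absence of threshold resonances for waveguide junctions, *J. Math. Anal. Appl.* 449 (2017), 907–925.
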